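\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Automatic continuity and optimal rates]{Automatic continuity and optimal
rates for semigroups of composition operators on Hardy spaces of Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

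\begin{abstract}
Let $\{\Phi_t\}_{t\ge0}$ be analytic self-maps of the right half-plane that obey
the semigroup law, with no regularity in $t$. We prove that if a single $\Phi_t$
is a non-affine member of the Gordon--Hedenmalm class $\G$, then every $\Phi_t$
lies in $\G$, the semigroup is continuous, and it induces a strongly continuous
semigroup of contractions on $\HH^p$ for all $0<p<\infty$. This gives the full
list of discontinuous semigroups in $\G$. For the continuous ones we find an
optimal bound for $\sup_s|\Phi_t(s)-s|$, and the exact limit of this quantity
divided by $\sqrt t$ as $t\to0$. Finally, for $1\le p<\infty$, we show that
$f\mapsto Hf'$ generates a strongly continuous semigroup on $\HH^p$ only when $H$
is a Dirichlet series with non-negative real part in the right half-plane.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Hardy spaces $\HH^p$ of Dirichlet series go back to Hedenmalm, Lindqvist and
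Seip \cite{HLS} for $p=2$, and to Bayart \cite{Bay} for other exponents; see the
books \cite{DGMS,QQ}. Their composition operators $C_\Phi f=f\circ\Phi$ are
governed by two classes of symbols. Write $\C_\theta=\{s:\Re s>\theta\}$ and
$\C_+=\C_0$, and let $\mathcal D$ be the set of analytic functions that agree with
a convergent Dirichlet series in some half-plane $\C_\theta$.

\begin{definition}
The class $\G_\infty$ consists of the analytic maps $\Phi:\C_+\to\C_+$ of the form
$\Phi(s)=cs+\varphi(s)$, with $c\in\N\cup\{0\}$ and $\varphi\in\mathcal D$. The
integer $c$ is the \emph{characteristic} of $\Phi$, and $\Phi$ is \emph{affine} if
$\varphi$ is constant. The \emph{Gordon--Hedenmalm class} $\G$ consists of those
$\Phi\in\G_\infty$ for which $c\ge1$ or $\Phi(\C_+)\subset\C_{1/2}$.
\end{definition}

These classes describe the bounded composition operators on $\HH^\infty$
\cite{Bay} and on $\HH^2$ \cite{GH}, respectively.

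Throughout, a \emph{semigroup} is a family $\{\Phi_t\}_{t\ge0}$ of analytic
self-maps of $\C_+$ with $\Phi_0=\mathrm{id}$ and $\Phi_{t+r}=\Phi_t\circ\Phi_r$.
It is \emph{continuous} if $\Phi_t\to\mathrm{id}$ locally uniformly as $t\to0^+$.
Following the work of Berkson and Porta \cite{BP} in the disc, Contreras,
G\'omez-Cabello and Rodr\'iguez-Piazza \cite[Theorem 4.6]{CGR1} proved that, for a
semigroup contained in $\G$ and $1\le p<\infty$, three properties are equivalent:
continuity, strong continuity of $\{C_{\Phi_t}\}$ on $\HH^p$, and uniform
convergence to the identity on every $\C_\varepsilon$. In \cite{CGR2} they showed
that the convergence is then uniform on $\C_+$, with rate $O(\sqrt t)$.

Our main result, proved in Sections \ref{sec:semi} and \ref{sec:comp}, is that
outside the affine case none of these properties has to be assumed. Moreover,
membership in the class is needed at one time only.

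\begin{theorem}\label{main}
Let $\{\Phi_t\}_{t\ge0}$ be a semigroup. Suppose that, for some $t_0>0$, the map
$\Phi_{t_0}$ belongs to $\G_\infty$ and is not affine. Then:
\begin{enumerate}[a)]
\item $\{\Phi_t\}$ is continuous, and every $\Phi_t$ belongs to $\G$ and has
characteristic $1$.
\item $\{C_{\Phi_t}\}$ is a strongly continuous semigroup of contractions on
$\HH^p$ for every $0<p<\infty$.
\item $\Phi_t\to\mathrm{id}$ uniformly on $\C_+$ as $t\to0^+$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{list}
A semigroup contained in $\G$ satisfies a), b) and c), unless it has one of the
following forms:
\begin{enumerate}[(i)]
\item $\Phi_t\equiv\alpha$ for all $t>0$, where $\alpha\in\C_{1/2}$;
\item $\Phi_t(s)=s+at+i\beta(t)$, where $a\ge0$ and $\beta$ is a discontinuous
additive real function.
\end{enumerate}
For these semigroups each of a), b) and c) fails, and b) fails for every $p$.
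\end{corollary}

Example (ii), with $a=0$, appears in \cite[Section 3]{CGR1}. Behind Theorem
\ref{main} is a fact that does not involve Dirichlet series: every discontinuous
semigroup consists of linear fractional maps and constants
(Theorem \ref{auto}).

In Section \ref{sec:rate} we give c) its sharp form. The generators of continuous
semigroups in $\G$ are the functions $H\in\mathcal D$ with $\Re H\ge0$ on $\C_+$
\cite[Theorem 5.1]{CGR1}. We put
\begin{equation}\label{deltaB}
\delta(t)=\sup_{s\in\C_+}|\Phi_t(s)-s|,\qquad B(\sigma)=\sup_{s\in\C_\sigma}|H(s)|.
\end{equation}

\begin{theorem}\label{sharp}
Let $\{\Phi_t\}$ be a continuous semigroup in $\G$, other than a group of vertical
translations. Let $H$ be its generator, $b=H(+\infty)$ and $\rho=\Re(1/b)$. Then
$\rho>0$ and:
\begin{enumerate}[a)]
\item For every $t>0$,
\[
\delta(t)\le\frac{2}{\log2}\operatorname{arcosh}\big(2^{t/(2\rho)}\big).
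\]
Equality holds for all $t$ when $H(s)=\rho^{-1}(1+2^{-s})/(1-2^{-s})$.
\item The function $\delta(t)^2/t$ is non-decreasing, and
\[
\lim_{t\to0^+}\frac{\delta(t)^2}{t}=2\lim_{\sigma\to0^+}\sigma B(\sigma)
\le\frac{4\Re b}{\log2}.
\]
The last bound is attained for every $b\in\C_+$.
\end{enumerate}
\end{theorem}

The constant in \cite{CGR2} comes from a theorem of Lavrentiev on harmonic measure
and is not explicit. We use the Schwarz--Pick lemma instead. The same argument
determines $\delta(t)$ for each individual semigroup, up to absolute constants
(Theorem \ref{rate}).

In Section \ref{sec:gen} we strengthen the description of generators in
\cite{CGR1}. We no longer assume that the operator semigroup is made of
composition operators, and we assume nothing about the sign or the form of $H$.

\begin{theorem}\label{gen}
Let $1\le p<\infty$ and let $H$ be analytic in $\C_{1/2}$. The following are
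equivalent:
\begin{enumerate}[a)]
\item $H\in\mathcal D$, and $H$ extends analytically to $\C_+$ with $\Re H\ge0$.
\item The operator $f\mapsto Hf'$, defined on $\{f\in\HH^p:Hf'\in\HH^p\}$,
generates a strongly continuous semigroup on $\HH^p$.
\item There are a function $g$, analytic in $\C_{1/2}$, and a strongly continuous
semigroup $\{T_t\}$ on $\HH^p$ whose generator acts on its domain by $Af=Hf'+gf$.
\end{enumerate}
In case c), $T_tf=\exp\big(\int_0^tg\circ\Phi_r\,dr\big)\,f\circ\Phi_t$, where
$\{\Phi_t\}$ is the continuous semigroup in $\G$ generated by $H$.
\end{theorem}

For spaces on the unit disc, theorems of this kind are due to Avicou, Chalendar
and Partington \cite{ACP}, to Gallardo-Guti\'errez and Yakubovich \cite{GY}, and
to the latter two authors with Siskakis \cite{GSY}. The additional difficulty here
is that $\HH^p$ lives on $\C_{1/2}$, while the conclusion concerns $\C_+$.

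Section \ref{sec:prelim} gathers the background. Results from \cite{CGR1} are
numbered as in its arXiv version.

\section{The $\HH^p$ spaces and their symbols}\label{sec:prelim}

\subsection{Functions with non-negative real part}
Let $F:\C_+\to\overline{\C_+}$ be analytic. The Schwarz--Pick lemma gives
\begin{equation}\label{SP}
|F(w)-F(s)|^2\le|w-s|^2\,\frac{\Re F(w)\Re F(s)}{\Re w\Re s},\qquad
|F'(s)|\le\frac{\Re F(s)}{\Re s}.
\end{equation}
By the second inequality, as $s$ moves to the right along a horizontal line,
\begin{equation}\label{mono}
\frac{\Re F(s)}{\Re s}\ \text{ is non-increasing},\qquad
|F(s)|\Re s\ \text{ is non-decreasing}.
\end{equation}
By the Julia--Wolff--Carath\'eodory theorem \cite[Chapter 1]{BCD}, $F(s)/s$ tends
to $\inf(\Re F(s)/\Re s)\in[0,\infty)$ as $s\to\infty$ non-tangentially.

\subsection{Dirichlet series}
A non-constant $F\in\mathcal D$ satisfies
\begin{equation}\label{first}
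F(s)=a+a_NN^{-s}(1+o(1))\qquad(\Re s\to+\infty),
\end{equation}
uniformly in $\Im s$, where $a=F(+\infty)$, $N\ge2$ and $a_N\ne0$. It is not
injective in any half-plane $\C_\theta$ \cite[Theorem 2.3]{CGR1}. The bounded
functions on $\C_\theta$ that belong to $\mathcal D$ form a Banach algebra
$\HH^\infty(\C_\theta)$, and $\HH^\infty=\HH^\infty(\C_+)$.

From now on $\kappa=\frac12\log2$. The next lemma is a standard form of the
Schwarz lemma.

\begin{lemma}\label{schwarz}
Let $F:\C_+\to\overline{\C_+}$ belong to $\mathcal D$, and suppose that $F$ is not
an imaginary constant. Then $a=F(+\infty)$ has positive real part. If $E$ is
either $F$ or $1/F$, and $\alpha=E(+\infty)$, then for $\sigma=\Re s>0$,
\[
\Re E(s)\ge\Re\alpha\,\tanh\kappa\sigma,\qquad
|E(s)-i\Im\alpha|\le\Re\alpha\,\coth\kappa\sigma .
\]
\end{lemma}

\begin{proof}
We may assume that $F$ is not constant. Taking $a_NN^{-s}<0$ and $\Re s$ large in
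\eqref{first} shows that $\Re a>0$. The function $f=(E-\alpha)/(E+\bar\alpha)$ is
bounded by $1$ and is $O(2^{-\sigma})$ as $\sigma\to\infty$. So $2^sf$ is bounded
on $\C_+$, and the Phragm\'en--Lindel\"of principle gives $|f(s)|\le2^{-\sigma}$.
Now use $E=i\Im\alpha+\Re\alpha\,(1+f)/(1-f)$ and
$(1-2^{-\sigma})/(1+2^{-\sigma})=\tanh\kappa\sigma$.
\end{proof}

\subsection{Composition operators}
For $0<p<\infty$, the space $\HH^p$ is the completion of the Dirichlet polynomials
with respect to
\[
\|f\|_p^p=\lim_{T\to\infty}\frac1{2T}\int_{-T}^T|f(iy)|^p\,dy .
\]
Its elements are Dirichlet series analytic in $\C_{1/2}$, and convergence in
$\HH^p$ implies uniform convergence on $\C_\theta$ for $\theta>1/2$. It contains
$\HH^\infty$, and for $f\in\HH^\infty$ the number $\|f\|_p^p$ is the limit, as
$\sigma\to0^+$, of the mean of $|f|^p$ on the line $\Re s=\sigma$. See
\cite{QQ}, and \cite{BBSS} for $p<1$.

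The class $\G_\infty$ is closed under composition, and characteristics multiply
\cite[Section 2]{CGR1}. An analytic map $\Phi:\C_+\to\C_+$ belongs to $\G_\infty$
if and only if $n^{-\Phi}\in\HH^\infty$ for all $n\in\N$; see \cite{GH} and
\cite[Theorem 8.3.1]{QQ}. If $\Phi(s)=cs+\varphi(s)$ belongs to $\G_\infty$, then
$\Re\varphi\ge0$ by the Julia--Wolff--Carath\'eodory theorem.

For $p\ge1$ the following lemma is due to Bayart \cite{Bay}. We include the usual
argument with harmonic majorants, which covers every $p$.

\begin{lemma}\label{contr}
If $\Phi\in\G$ has positive characteristic, then $C_\Phi$ is a contraction on
$\HH^p$ for $0<p<\infty$.
\end{lemma}

\begin{proof}
Let $f$ be a Dirichlet polynomial and let $U$ be the Poisson integral of the
almost periodic function $|f(iy)|^p$. Then $|f|^p\le U$, and $U(s)\to\|f\|_p^p$
uniformly as $\Re s\to\infty$. Since $\Re\Phi(s)\ge\Re s$, the bounded harmonic
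function $U\circ\Phi$ has the same uniform limit. Its restrictions to two vertical
lines are related by convolution with a Poisson kernel, so the difference of their
averages over $[-T,T]$ tends to $0$ as $T\to\infty$. Hence $U\circ\Phi$ has mean
$\|f\|_p^p$ on every vertical line. As $f\circ\Phi\in\HH^\infty$, we get
$\|f\circ\Phi\|_p\le\|f\|_p$. Density and the continuity of point evaluations
finish the proof.
\end{proof}

\section{Semigroups of analytic functions}\label{sec:semi}

We recall some facts from \cite{BP} and \cite[Chapters 8 and 10]{BCD}. The members
of a continuous semigroup are injective. The semigroup is the flow of an analytic
function $H$, its \emph{generator}:
\begin{equation}\label{flow}
\partial_t\Phi_t=H\circ\Phi_t=H\,\Phi_t' .
\end{equation}
If the iterates of $\Phi_1$ tend to $\infty$, then $\Re H\ge0$. We shall also use
the following result.

\begin{theorem}[{\cite[Proposition 3.2 and Theorem 5.1]{CGR1}}]\label{known}
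The members of a continuous semigroup in $\G_\infty$ have characteristic $1$. An
analytic function $H$ on $\C_+$ generates such a semigroup if and only if
$H\in\mathcal D$ and $\Re H\ge0$.
\end{theorem}

\subsection{Automatic continuity}
We need a theorem of Behan \cite{Beh}: two commuting analytic self-maps of $\C_+$
that have no fixed point and are not automorphisms share their Denjoy--Wolff
point. The proof below shows that a discontinuous semigroup commutes with a
one-parameter group of automorphisms. For the related study of embeddability
through centralizers of univalent maps, see \cite{CDG}.

\begin{theorem}\label{auto}
If a semigroup $\{\Phi_t\}$ is not continuous, then each $\Phi_t$ is a linear
fractional map or a constant.
\end{theorem}

\begin{proof}
Suppose that $\Phi_t$ is an automorphism for some $t>0$. For $r<t$ we have
$\Phi_t=\Phi_r\circ\Phi_{t-r}=\Phi_{t-r}\circ\Phi_r$, so $\Phi_r$ is bijective.
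Then all the maps are automorphisms and we are done. Assume from now on that no
$\Phi_t$ with $t>0$ is an automorphism.

\smallskip
\emph{Case 1: some $\Phi_t$ with $t>0$ has a fixed point.}
This fixed point is unique, so it is fixed by the whole semigroup. Conjugating by
a linear fractional map, we obtain self-maps $\phi_t$ of $\D$ with $\phi_t(0)=0$.
The function $\mu(t)=\phi_t'(0)$ satisfies $\mu(t+r)=\mu(t)\mu(r)$ and $|\mu|\le1$.

If $\mu$ vanishes somewhere, it vanishes on $(0,\infty)$. For $t>0$ the map
$\phi_t$, being the $n$-th iterate of $\phi_{t/n}$, then has a zero of order at
least $2^n$ at the origin for every $n$. Thus $\phi_t\equiv0$.

Otherwise $-\log|\mu|$ is additive and non-negative, hence linear, and
$|\mu(t)|\to1$ as $t\to0^+$. By Montel's theorem and the Schwarz lemma, if
$t_k\to0$ and $\mu(t_k)\to\omega$, then $\phi_{t_k}(z)\to\omega z$ locally
uniformly. Every such $\omega$ therefore lies in the closed group
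\[
\Gamma=\{\omega\in\T:\phi_t(\omega z)=\omega\phi_t(z)\text{ for all }t,z\}.
\]
Since the semigroup is not continuous, we can choose $t_k$ so that $\omega\ne1$.
If $\Gamma$ had finite order $n$, a cluster point $\omega'\in\Gamma$ of
$\mu(t_k/n)$ would give $\omega=(\omega')^n=1$. Hence $\Gamma=\T$, and
$\phi_t(z)=\mu(t)z$.

\smallskip
\emph{Case 2: no $\Phi_t$ with $t>0$ has a fixed point.}
By Behan's theorem, after conjugating by an automorphism we may assume that all
these maps have Denjoy--Wolff point $\infty$. By Wolff's lemma, the harmonic
functions $u_t(s)=\Re\Phi_t(s)-\Re s$ are non-negative. They satisfy
\begin{equation}\label{cocycle}
u_{t+r}=u_t+u_r\circ\Phi_t .
\end{equation}
So, as $t\downarrow0$, they decrease locally uniformly to a harmonic function
$u\ge0$. The monotone function $t\mapsto u_t(1)$ is continuous at some point
$t_*>0$, and \eqref{cocycle} gives $u(\Phi_{t_*}(1))=0$. By the minimum principle,
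$u\equiv0$.

Put $D(t)=\Phi_t(1)-1$. Applying \eqref{SP} to $F=\Phi_t-\mathrm{id}$, we see that
\begin{equation}\label{almost}
\Phi_t(s)-s-D(t)\to0\ \text{ locally uniformly},\qquad\Re D(t)\to0
\qquad(t\to0^+).
\end{equation}
The same inequality, at the points $1$ and $w=\Phi_t(1)$, yields
\[
|D(2t)-2D(t)|=|F(w)-F(1)|\le|D(t)|\sqrt{u_t(w)u_t(1)}
\le\tfrac12|D(t)|\,u_{2t}(1).
\]
Consequently, for all small $t$,
\begin{equation}\label{double}
\tfrac32|D(t)|\le|D(2t)|\le\tfrac52|D(t)| .
\end{equation}

As the semigroup is not continuous, there are $\varepsilon>0$ and $t_k\to0$ with
$|D(t_k)|>\varepsilon$. Fix $0<\eta<\varepsilon$. By \eqref{double}, for large $k$
we can halve $t_k$ repeatedly until we reach a time $r_k$ with
$\frac25\eta\le|D(r_k)|\le\eta$. By \eqref{almost}, a subsequence of $\Phi_{r_k}$
converges to a translation $s+i\beta$, with $\beta$ real and $0<|\beta|\le\eta$.
This translation commutes with every $\Phi_t$.

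Thus the closed group of all $\beta\in\R$ such that
$\Phi_t(s+i\beta)=\Phi_t(s)+i\beta$ for all $t,s$ has arbitrarily small non-zero
elements. It is therefore $\R$, and differentiation in $\beta$ gives
$\Phi_t'\equiv1$.
\end{proof}

\subsection{Semigroups with one element in $\G_\infty$}
The limits $h$ and $q$ in the next proof are the Koenigs map of $\Phi_1$ and its
derivative. For symbols of positive characteristic, Koenigs maps were constructed
in this way by Bayart and Yao \cite{BY}.

\begin{theorem}\label{one}
Let $\{\Phi_t\}$ be a continuous semigroup such that $\Phi_1\in\G_\infty$ is not
affine. Then every $\Phi_t$ belongs to $\G$ and has characteristic $1$.
\end{theorem}

\begin{proof}
Write $\Phi_1(s)=cs+\varphi(s)$ and $\sigma=\Re s$. Since $\Phi_1$ is injective,
$c\ge1$. By Lemma \ref{schwarz}, $\Re\varphi\ge\eta$ on $\C_1$ for some $\eta>0$.
Hence
\begin{equation}\label{escape}
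\Re\Phi_k(s)\ge\max\{\sigma+k\eta,\ c^k\sigma\}\qquad(s\in\C_1,\ k\in\N).
\end{equation}
In particular the generator satisfies $\Re H\ge0$ and $H\not\equiv0$.

Let $a_NN^{-s}$ be the first non-constant term of $\varphi$, so that
$\varphi'(s)=O(N^{-\sigma})$. By \eqref{escape}, if $R$ is large, then
\[
c^{-k}\Phi_k'=\prod_{j=0}^{k-1}\big(1+c^{-1}\varphi'\circ\Phi_j\big)
\]
converges uniformly on $\C_R$ to a function $q$ with $|q-1|\le1/2$. By
\eqref{flow},
\begin{equation}\label{Hq}
c^{-k}H\circ\Phi_k\longrightarrow Hq\quad\text{locally uniformly on }\C_R .
\end{equation}

Suppose that $c\ge2$. Then
$c^{-k}\Phi_k(s)=s+\sum_{j<k}c^{-j-1}\varphi(\Phi_j(s))$ converges on $\C_R$ to a
function $h$ such that $h(s)-s$ is bounded and $\Re h>0$. So $\Phi_k(s)\to\infty$
non-tangentially. If $\lambda\ge0$ is the angular limit of $H(w)/w$ at $\infty$,
then \eqref{Hq} gives $Hq=\lambda h$. As $H\not\equiv0$, we have $\lambda>0$, and
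therefore $\Re(h/q)\ge0$ on $\C_R$.

On the other hand, by \eqref{escape} the factors with $j\ge1$ contribute
$1+O(N^{-2\sigma})$ to $q$. Thus
\[
1/q(s)=1+dN^{-s}+o(N^{-\sigma}),\qquad d=c^{-1}a_N\log N\ne0 .
\]
Fix a large $\sigma$, and let $y\to+\infty$ through values with $dN^{-iy}=i|d|$.
At $s=\sigma+iy$ we have $\Im(1/q)\ge\frac12|d|N^{-\sigma}$, so
\[
\Re(h/q)=-y\Im(1/q)+O(1)\longrightarrow-\infty .
\]
This contradiction shows that $c=1$.

Now \eqref{SP}, \eqref{escape} and \eqref{Hq} give, pointwise on $\C_R$,
\[
|(H\circ\Phi_k)'|\le\frac{|H\circ\Phi_k|}{\Re\Phi_k}\,|\Phi_k'|\longrightarrow0 .
\]
Hence $Hq$ is constant. Each $\Phi_k'$ belongs to the Banach algebra
$\HH^\infty(\C_R)$. So does the uniform limit $q$, and so does $1/q$ because
$|q-1|\le1/2$. Therefore $H\in\mathcal D$. A continuous semigroup is determined by
its generator, so Theorem \ref{known} completes the proof.
\end{proof}

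\begin{remark}
Affine maps must be excluded here as well. The continuous semigroup
$\Phi_t(s)=2^ts$ has $\Phi_1\in\G$ and $\Phi_{1/2}\notin\G_\infty$.
\end{remark}

\section{The rate of convergence to the identity}\label{sec:rate}

We begin with a result that does not require $H$ to be a Dirichlet series. The
functions $\delta$ and $B$ of \eqref{deltaB} may now be infinite.

\begin{theorem}\label{rate}
Let $\{\Phi_t\}$ be a continuous semigroup with generator
$H:\C_+\to\overline{\C_+}$.
\begin{enumerate}[a)]
\item For each $s\in\C_+$, the function $t\mapsto|\Phi_t(s)-s|/\sqrt t$ is
non-decreasing.
\item If $K(t)=\inf_{\sigma>0}(\sigma+tB(\sigma))$, then
$\frac14K(t)\le\delta(t)\le5K(t)$ for all $t>0$.
\item If $B(\sigma)<\infty$ for some $\sigma$, then
$\ell=\lim_{\sigma\to0^+}\sigma B(\sigma)$ exists and is finite, and
$\delta(t)^2/t\to2\ell$ as $t\to0^+$.
\end{enumerate}
\end{theorem}

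Part b) contains the estimate $\delta(t)=O(t^{1/(1+\alpha)})$ obtained in
\cite[Section 4]{CGR2} when $B(\sigma)=O(\sigma^{-\alpha})$, $0\le\alpha\le1$. It
also gives the converse.

\begin{proof}
All is clear if $H$ is constant, so assume that $\Re H>0$ and put $P=1/H$. Fix $s$
and $t>0$, and write
\[
w=\Phi_t(s),\qquad\Delta=w-s,\qquad\zeta_u=s+u\Delta\quad(0\le u\le1).
\]
Then $\Re\Delta>0$. The integral of $P$ along the trajectory from $s$ to $w$
equals $t$. By Cauchy's theorem we may integrate along the chord instead:
\begin{equation}\label{chord}
\int_0^1P(\zeta_u)\,du=\frac t\Delta .
\end{equation}

Let $m(u)=\Re P(\zeta_u)/\Re\zeta_u$. Take real parts in \eqref{chord}, use
$\Re\zeta_u\ge u\Re\Delta$, and cancel $\Re\Delta$. This gives
\begin{equation}\label{moment}
\int_0^1u\,m(u)\,du\le\frac t{|\Delta|^2}.
\end{equation}
By \eqref{SP} and \eqref{mono}, $|P'(\zeta_u+x)|\le m(u)$ for all $x\ge0$. Hence
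\begin{equation}\label{osc}
\int_0^1|P(w)-P(\zeta_u)|\,du\le|\Delta|\int_0^1\!\!\int_u^1m(v)\,dv\,du
\le\frac t{|\Delta|}.
\end{equation}
Together with \eqref{chord}, this shows that
\begin{equation}\label{endpoint}
|P(w)-t/\Delta|\le t/|\Delta| .
\end{equation}

a) Inequality \eqref{endpoint} is equivalent to $\Re(tH(w)/\Delta)\ge1/2$. Since
$\partial_t\Delta=H(w)$, this says that $\partial_t\log|\Delta|\ge1/(2t)$.

b) For $\sigma>0$ and $0\le u\le1$,
\[
\frac1{B(\sigma)}\le|P(\zeta_u+\sigma)|\le|P(w)|+|P(w)-P(\zeta_u)|+\sigma m(u).
\]
Multiply by $u$ and integrate. By \eqref{moment}, \eqref{osc} and
\eqref{endpoint},
\[
\frac1{2B(\sigma)}\le\frac{2t}{|\Delta|}+\frac{\sigma t}{|\Delta|^2}.
\]
Solving for $|\Delta|$ and taking the supremum over $s$, we obtain
\begin{equation}\label{upper}
\delta(t)\le\sqrt{2t\sigma B(\sigma)}+4tB(\sigma)\le\sigma+5tB(\sigma).
\end{equation}

For the lower bound, suppose that $\delta(t)<\infty$ and let $\Re s>2\delta(t)$.
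By a), $\delta(r)\le\delta(t)$ for $r\le t$, so Cauchy's estimate gives
$|\Phi_r'(s)-1|\le1/2$. By \eqref{flow},
\[
\delta(t)\ge|\Phi_t(s)-s|=|H(s)|\,\Big|\int_0^t\Phi_r'(s)\,dr\Big|
\ge\tfrac12t|H(s)| .
\]
Taking $\sigma=2\delta(t)$ in the definition of $K$, we get $K(t)\le4\delta(t)$.

c) By \eqref{mono}, $\sigma B(\sigma)$ is non-decreasing. So $\ell$ exists, is
finite, and equals $\inf_\sigma\sigma B(\sigma)$. From \eqref{upper} we get
$\limsup_{t\to0^+}\delta(t)^2/t\le2\ell$.

For the opposite inequality we may assume that $\ell>0$. For small
$\varepsilon>0$, the Phragm\'en--Lindel\"of principle provides
$y_\varepsilon\in\R$ with
$\varepsilon^2|H(\varepsilon^2+iy_\varepsilon)|\ge\ell-\varepsilon$. Set
$H_\varepsilon(z)=\varepsilon H(\varepsilon z+iy_\varepsilon)$. Then, using
\eqref{mono} for the second estimate,
\[
|H_\varepsilon(z)|\le\varepsilon B(\varepsilon\Re z)\to\frac\ell{\Re z},\qquad
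x|H_\varepsilon(x)|\ge\ell-\varepsilon\quad(x\ge\varepsilon).
\]
So the family is locally bounded as $\varepsilon\to0$, and any limit function
$H_0$ satisfies $\Re H_0\ge0$ and $|H_0(x)|=\ell/x$ for $x>0$. Therefore
\[
\frac{|H_0(x)|}x=\Big|\frac d{dx}|H_0(x)|\Big|\le|H_0'(x)|\le\frac{\Re H_0(x)}x ,
\]
which forces $H_0(x)=\ell/x$. Thus $H_\varepsilon(z)\to\ell/z$ locally uniformly.

The time-one map of the flow of $H_\varepsilon$ is
$z\mapsto\varepsilon^{-1}(\Phi_{\varepsilon^2}(\varepsilon z+iy_\varepsilon)
-iy_\varepsilon)$. Solutions of differential equations depend continuously on the
vector field, so its value at $x>0$ tends to $\sqrt{x^2+2\ell}$. Hence
\[
\liminf_{\varepsilon\to0^+}\frac{\delta(\varepsilon^2)}\varepsilon
\ge\sqrt{x^2+2\ell}-x ,
\]
and it remains to let $x\to0^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
By Theorem \ref{known} and Lemma \ref{schwarz}, $\Re b>0$. So $\rho>0$, and
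$P=1/H$ satisfies $\Re P(\zeta)\ge\rho\tanh(\kappa\Re\zeta)$.

a) Keep the notation of \eqref{chord}, and put $x=\Re\Delta$ and $L=|\Delta|$, so
that $0<x\le L$. Take real parts in \eqref{chord} and divide by $x$. Since
$v\mapsto(\tanh v)/v$ is decreasing on $(0,\infty)$,
\[
\frac t{L^2}\ge\rho\int_0^1\frac{\tanh(\kappa ux)}x\,du
\ge\rho\int_0^1\frac{\tanh(\kappa uL)}L\,du
=\frac{\rho\log\cosh\kappa L}{\kappa L^2}.
\]
That is, $\cosh\kappa L\le e^{\kappa t/\rho}=2^{t/(2\rho)}$, which is the required
bound.

The function $H(s)=\rho^{-1}(1+2^{-s})/(1-2^{-s})=\rho^{-1}\coth\kappa s$
generates a semigroup in $\G$, and has $b=1/\rho$. Its trajectories starting at
$x>0$ are real and satisfy $\cosh\kappa\Phi_t(x)=e^{\kappa t/\rho}\cosh\kappa x$.
Letting $x\to0^+$ gives equality.

b) Lemma \ref{schwarz} gives $B(\sigma)\le\Re b\,\coth\kappa\sigma+|\Im b|$. Hence
$\ell\le\Re b/\kappa$, with equality for $H(s)=\Re b\,\coth\kappa s+i\Im b$. Now
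apply parts a) and c) of Theorem \ref{rate}.
\end{proof}

\begin{remark}
The bound in Theorem \ref{sharp} a) is optimal for every $t$ and every value of
$\rho$. If one prescribes a non-real value of $b$ instead, we obtain the best
constant as $t\to0^+$, but we do not know the best bound at a fixed time.
\end{remark}

\section{Semigroups of composition operators}\label{sec:comp}

\begin{proof}[Proof of Theorem \ref{main}]
After rescaling time, $t_0=1$. The map $\Phi_1(s)=cs+\varphi(s)$ is not a rational
function. Otherwise $\varphi-\varphi(+\infty)$ would be rational and would decay
exponentially on the positive axis, and $\varphi$ would be constant. By Theorem
\ref{auto} the semigroup is continuous, and Theorem \ref{one} gives a).

Parts b) and c) hold for every continuous semigroup in $\G$. Indeed,
$\delta(t)\to0$ by Theorem \ref{sharp}, the case of vertical translations being
trivial. This is c). If $f$ is a Dirichlet polynomial, then
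\[
\|f\circ\Phi_t-f\|_p\le\|f\circ\Phi_t-f\|_\infty\le\|f'\|_\infty\,\delta(t)\to0 .
\]
The polynomials are dense and the operators are contractions by Lemma
\ref{contr}, so b) follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{list}]
By Theorem \ref{main} we may assume that $\Phi_t(s)=c_ts+a_t$ for all $t$. The
integers $c_t$ satisfy $c_{t+r}=c_tc_r$. In particular $c_t=c_{t/n}^n$ for all
$n$, so $c_t\in\{0,1\}$, and if one $c_t$ vanishes then $c_t=0$ for all $t>0$. In
that case $a_t=a_{t+r}=a_r$ for $t,r>0$, which is (i).

If $c_t\equiv1$, then $a_t$ is additive and $\Re a_t\ge0$. So $a_t=at+i\beta(t)$,
with $a\ge0$ and $\beta$ additive. Either $\beta$ is discontinuous, which is (ii),
or the semigroup is continuous and the previous proof applies.

Clearly a) and c) fail in cases (i) and (ii). In case (i), $C_{\Phi_t}(2^{-s})$ is
the constant $2^{-\alpha}$ for all $t>0$. In case (ii) the graph of $\beta$ is
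dense in $[0,\infty)\times\R$, so there are $t_k\to0$ with
$\beta(t_k)\to\pi/\log2$, and then $C_{\Phi_{t_k}}(2^{-s})\to-2^{-s}$. Thus b)
fails for every $p$.
\end{proof}

\section{The infinitesimal generator}\label{sec:gen}

The following lemma will carry information from $\C_{1/2}$ to $\C_+$.

\begin{lemma}\label{power}
Let $1\le p<\infty$, let $w\in\HH^p$ with $w(+\infty)\ne0$, and let
$v\in\mathcal D$. If the sequence $\{wv^k\}_{k\ge1}$ is bounded in $\HH^p$, then
$v\in\HH^\infty$ and $\|v\|_\infty\le1$.
\end{lemma}

\begin{proof}
Let $p_1,p_2,\dots$ be the primes. For a Dirichlet series $f$, let $f_{[d]}$ be
the formal power series obtained by replacing $p_j^{-s}$ with $z_j$ for $j\le d$,
and with $0$ for $j>d$. The map $f\mapsto f_{[d]}$ is multiplicative, and it is a
contraction from $\HH^p$ to $H^p(\D^d)$.

Since $w_{[d]}(0)\ne0$, the series $v_{[d]}$ is the Taylor series of
$V=(wv)_{[d]}/w_{[d]}$. Off the zero set of $w_{[d]}$ we have
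$w_{[d]}V^k=(wv^k)_{[d]}$, and at each point the right-hand side is bounded in
$k$. So $|V|\le1$ there. By Riemann's extension theorem, $v_{[d]}$ lies in the
closed unit ball of $H^\infty(\D^d)$. By Hilbert's criterion
\cite[Chapters 2 and 3]{DGMS}, a Dirichlet series with this property for every $d$
lies in the closed unit ball of $\HH^\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gen}]
That a) implies b) is proved in \cite[Section 5]{CGR1}, and b) implies c) with
$g=0$. Assume c). As in \cite{GY,GSY}, we first compare $T_t$ with the local flow
of $H$.

Fix a disc $U$ with closure in $\C_{1/2}$. For some $\tau>0$, the flow $\Phi_t(s)$
of $H$ is defined and stays in $\C_{1/2}$ for $s\in U$ and $0\le t\le\tau$. Put
$w_t=\exp\int_0^tg\circ\Phi_r\,dr$. If $f$ is in the domain of $A$, then so is
$F_r=T_{t-r}f$ for $0\le r\le t$, and
\[
\frac d{dr}\big[w_r(s)F_r(\Phi_r(s))\big]
=w_r(s)\,\big(gF_r+HF_r'-AF_r\big)(\Phi_r(s))=0 .
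\]
Since the domain of $A$ is dense, it follows that
\begin{equation}\label{local}
T_tf=w_t\cdot f\circ\Phi_t\quad\text{on }U\qquad(f\in\HH^p,\ 0\le t\le\tau).
\end{equation}

As $T_t1\to1$ in $\HH^p$, we may decrease $\tau$ so that $(T_t1)(+\infty)\ne0$ for
$t\le\tau$. Fix such a $t$, and let $v_n=T_t(n^{-s})/T_t1$. This function is
meromorphic in $\C_{1/2}$, belongs to $\mathcal D$, and equals $n^{-\Phi_t}$ on
$U$. By \eqref{local} and analytic continuation,
\[
(T_t1)\,v_n^k=T_t(n^{-ks})\qquad(k\ge1),
\]
and these functions have norm at most $\|T_t\|$. Lemma \ref{power} shows that
$v_n\in\HH^\infty$ and $\|v_n\|_\infty\le1$.

The identity $v_2'/(v_2\log2)=v_3'/(v_3\log3)$ holds on $U$, hence between
meromorphic functions on $\C_+$. Comparing residues and using that $\log2/\log3$
is irrational, we see that $v_2$ has no zeros. So $\Phi_t$ extends analytically to
$\C_+$ as a branch of $-\log v_2/\log2$, and $n^{-\Phi_t}=v_n$ on $\C_+$ for all
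$n$. The real part of $\Phi_t$ is non-negative, and it is positive on $U$, hence
everywhere. Therefore $\Phi_t\in\G_\infty$.

For small $t$ and $r$, the relation $\Phi_{t+r}=\Phi_t\circ\Phi_r$ holds on a
smaller disc, and so on $\C_+$. Defining $\Phi_t$ for arbitrary $t$ as the $n$-th
iterate of $\Phi_{t/n}$, with $n$ large, we obtain a semigroup in $\G_\infty$. It
is continuous by Vitali's theorem. Its generator agrees with $H$ on $U$, hence on
$\C_{1/2}$, and Theorem \ref{known} gives a).

Finally, $\Re\Phi_t(s)\ge\Re s$, so the flow never leaves $\C_{1/2}$. The proof of
\eqref{local} then applies to all $s\in\C_{1/2}$ and all $t\ge0$, which gives the
formula for $T_t$.
\end{proof}

\end{document}
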